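# Exact Teleparallel and Lorentzian Spacetimes Generated by a Free Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth free electromagnetic field on Minkowski spacetime generates a globally hyperbolic Weitzenböck spacetime whose torsion 2-forms solve the nonlinear Maxwell-like equations sourced by the energy-momentum densities of the field. No smallness or decay of the field is assumed. For a localized field the coframe can be kept uniformly close to the Cartesian one, with a null complete metric. We also prove that a generic free field generates an exact Einstein–Maxwell spacetime whose Ricci components, in a suitable orthonormal coframe and on any prescribed compact region, are a constant multiple of the flat energy-momentum components. The region may contain points where the field is null.

## 1 Introduction

We construct curved spacetimes from a free electromagnetic field $F$ on Minkowski spacetime $(M=\mathbb R^4,\eta)$. Let $\vartheta^a=dx^a$, and let $\mathcal T^a=\mathcal T^a{}_b\vartheta^b$ be the energy-momentum 1-forms of $F$. A coframe $\{\theta^a\}$ determines a metric $g=\eta_{ab}\theta^a\otimes\theta^b$, with Ricci 1-forms $\mathcal R^a=R^a{}_b\theta^b$. It also determines a Weitzenböck connection, with torsion $\Theta^a=d\theta^a$. We solve

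$$d\star_g\Theta^a=-\lambda\star_\eta\mathcal T^a \tag{1}$$

and

$$\mathcal R^a=-\kappa\,\mathcal T^a{}_b\,\theta^b . \tag{2}$$

Both equations are nonlinear, since $g$ depends on the unknown coframe. The rescaling $\theta^a\mapsto c\,\theta^a$ changes $\lambda$ to $c\lambda$ and $\kappa$ to $\kappa/c^2$. A solution for small coupling therefore gives one for every coupling of the same sign.

The problem comes from Notte-Cuello, da Rocha and Rodrigues [1], whose Propositions 2 and 3 assert that $F$ generates both kinds of spacetime with $g=\mathtt h^*\eta$ for a diffeomorphism $\mathtt h$. Equation (1) is their torsion equation transported by $\mathtt h^{-1}$. Equation (2) is their Einstein equation $\mathcal R^a=-\mathtt h^*\mathcal T^a$, with the closed coframe $\mathtt h^*\vartheta^b$ on the right replaced by $\theta^b$. Some change is necessary, because $\mathtt h^*\eta$ is flat and their Einstein equation then forces $F=0$. Their teleparallel construction also needs certain potentials to be $\eta$-orthonormal, which is not proved. In later work the diffeomorphism gave way to a distortion extensor, that is, to an arbitrary coframe [2, 3]. We know of no existence theorem for (1) or (2) beyond special fields.

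Several other results are close to ours.

- Itin [4] writes teleparallel field equations in Maxwell form, with a source that includes the current of the coframe itself.
- The Rainich–Misner–Wheeler theory and its null counterpart [5] recover the field from a given metric, treating null and non-null fields separately.
- Harte [6] finds a five-function family of metrics sharing a given $F$ and $\star F$, without imposing Einstein's equation.
- Metrics with prescribed Ricci tensor have been constructed locally for invertible tensors and for certain tensors of constant rank [7]. Prescribed Ricci eigenvalues have been treated locally in dimension three [8]. These results supply no Maxwell field, and the rank of $\mathcal T_{ab}$ drops from four to one where $F$ becomes null.

The paper is arranged as follows. Section 2 defines the regular points of $F$, shows that a generic field has no other points, and explains why a flat metric will not do. Section 3 solves (1) on all of $M$ for every free field (Proposition 4), with uniform control for localized fields (Proposition 6). Section 4 solves (2) on any compact set of regular points, inside a global Einstein–Maxwell spacetime (Proposition 7). It also shows that, on compact sets where $F\wedge F\neq0$, the 2-form $F$ itself is an exact Einstein–Maxwell field (Proposition 8). Section 5 states what remains open. Two appendices contain the standard tools.

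## 2 Maxwell Equation

All fields are $C^\infty$. We write $x=(t,\mathbf x)$, $r=|\mathbf x|$ and $\eta=\mathrm{diag}(1,-1,-1,-1)$. As in [1], the Ricci tensor has principal part $+\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$ in wave coordinates, so $\kappa>0$ is the physical sign in (2).

A free field satisfies $dF=d\star_\eta F=0$. We call it *localized* if its Cauchy data have compact support. Riesz's formula $\mathcal T_a=\frac12F\vartheta_a\tilde F$ is equivalent to each of

$$\mathcal T_{ab}=-F_{ac}F_b{}^c+\tfrac14\eta_{ab}F_{cd}F^{cd},\qquad \star_\eta\mathcal T_a=\tfrac12\big(F\wedge i_{\partial_a}{\star_\eta F}-i_{\partial_a}F\wedge\star_\eta F\big). \tag{3}$$

The tensor $\mathcal T_{ab}$ is symmetric, trace-free and divergence-free.

### 2.1 The Regular Points of $F$

In terms of the Riemann–Silberstein vector $\mathbf f=\mathbf E+i\mathbf B$, Maxwell's equations are $i\partial_t\mathbf f=\operatorname{curl}\mathbf f$ and $\operatorname{div}\mathbf f=0$. The restricted Lorentz group acts on $\mathbf f$ through an isomorphism onto $SO(3,\mathbb C)$ and preserves $z=\mathbf f\cdot\mathbf f$. A duality rotation $\mathbf f\mapsto e^{i\beta}\mathbf f$ leaves $\mathcal T_{ab}$ unchanged.

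For a unit vector $\mathbf n$, put $\xi=dt-\mathbf n\cdot d\mathbf x$ and choose $\mathbf m\ne0$ with $\mathbf n\times\mathbf m=-i\mathbf m$. Then

$$\mathbf m\,\psi(t-\mathbf n\cdot\mathbf x) \tag{4}$$

is a free field for every complex function $\psi$. The map $\mathbf n\mapsto[\mathbf m]$ embeds the sphere as the conic $\mathbf m\cdot\mathbf m=0$ in $\mathbb{CP}^2$. Hence a nonzero $\mathbf f$ satisfies $\mathbf f\cdot\mathbf m=0$ for at most two directions $\mathbf n$.

We call a point $p$ *regular* if one of the following holds:

- **(R1)** $z(p)\neq0$ and $d|z|(p)\neq0$.
- **(R2)** $z(p)\ne0$ and $p$ is a nondegenerate critical point of $|z|$.
- **(R3)** $z(p)=0$ and $dz:T_pM\to\mathbb C$ is onto.

The points (R3) form the vortex surfaces of [9]. Since $dz=2\mathbf f\cdot d\mathbf f$, we have $\mathbf f\neq0$ at every regular point. Where $dz$ is onto and $z\ne0$, the function $|z|$ has no critical point. It follows that regularity is an open condition on the 2-jet of $F$, and that a compact set of regular points contains finitely many points (R2).

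**Proposition 1.** *Let $F$ be any free field, and let $\mathcal P$ be the finite-dimensional space of free fields with affine components. For almost every $G\in\mathcal P$, every point of $M$ is regular for $F+G$. In particular, the free fields regular on a given compact set form an open dense set in the $C^\infty$ topology.*

**Proof.** Consider three maps of $(G,p)\in\mathcal P\times M$, computed from $F+G$. Varying $G$ by constants shows that $\mathbf f(p)$ is a submersion, and that $z(p)$ is a submersion where $\mathbf f\ne0$.

The third map is $d\log|z|(p)\in\mathbb R^4$, defined where $z\ne0$. Adding the affine field $w\,\mathbf m\,\xi(x-p)$, with $w\in\mathbb C$, changes it by $\operatorname{Re}(2w\,\mathbf f\cdot\mathbf m/z)\,\xi$. The covectors $\xi$ with $\mathbf f\cdot\mathbf m\ne0$ span $\mathbb R^4$, so this map is a submersion too.

By the parametric transversality theorem, for almost every $G$ the value $0$ is regular for all three maps of $p$. Then $\mathbf f$ has no zeros, since $4<6$. The zeros of $z$ satisfy (R3), and the other critical points of $|z|$ satisfy (R2). ∎

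### 2.2 The Linear Maxwell-Like Equations

For a metric $g$ with Levi-Civita connection $D$ and a 2-form $W$,

$$d\star_gW=-\star_g\big(D^\mu W_{\mu\nu}\,dx^\nu\big). \tag{5}$$

The next statement is a standard construction of linearized gravity. It supplies the potentials sought in Proposition 1 of [1], in a convenient gauge.

**Proposition 2.** *For every free field there is a symmetric, trace-free, divergence-free $\Gamma_{ab}$ on $M$ with $\Box\Gamma_{ab}=\mathcal T_{ab}$. The 1-forms $\Gamma^a=\Gamma^a{}_b\vartheta^b$ satisfy $d\star_\eta d\Gamma^a=-\star_\eta\mathcal T^a$.*

**Proof.** The Laplacian maps $C^\infty(\mathbb R^3)$ onto itself [10]. At $t=0$ solve $2\Delta\varphi=-\mathcal T_{00}$, $\Delta Y_j=\mathcal T_{0j}$ and $\Delta\psi=\operatorname{div}Y$. Put $W=Y-\frac14\nabla\psi$ and

$$\sigma_{ij}=\partial_iW_j+\partial_jW_i-\tfrac23\delta_{ij}\operatorname{div}W. \tag{6}$$

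Then $\partial_i\sigma_{ij}=\mathcal T_{0j}$. Solve $\Box\Gamma_{ab}=\mathcal T_{ab}$ with the data

$$(\Gamma_{00},\Gamma_{0j},\Gamma_{ij})=(3\varphi,0,\varphi\delta_{ij}),\qquad \partial_t(\Gamma_{00},\Gamma_{0j},\Gamma_{ij})=(0,\partial_j\varphi,\sigma_{ij}).$$

The trace and the divergence $V_b=\partial_t\Gamma_{0b}-\partial_i\Gamma_{ib}$ solve the homogeneous wave equation. Their data vanish, as one checks using $\partial_tV_b=\mathcal T_{0b}+\Delta\Gamma_{0b}-\partial_i\partial_t\Gamma_{ib}$. So both vanish, and (5) gives the last assertion. ∎

### 2.3 Why the Metric Must Be Curved

Let $\theta^a=\vartheta^a+\lambda\gamma^a{}_b\vartheta^b+O(\lambda^2)$ be a smooth family of solutions of (1), and put $s_{ab}=\gamma_{(ab)}$. To first order,

$$\Box\gamma_{ab}-\partial_b\partial^c\gamma_{ac}=\mathcal T_{ab},\qquad R_{ab}=\lambda\big(\Box s_{ab}-2\partial_{(a}\partial^cs_{b)c}+\partial_a\partial_bs^c{}_c\big)+O(\lambda^2).$$

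Substituting the symmetric part of the first equation into the second gives

$$R_{ab}=\lambda\big(\mathcal T_{ab}+\partial_{(a}v_{b)}\big)+O(\lambda^2),\qquad v_b=\partial^c\gamma_{bc}-2\partial^cs_{bc}+\partial_bs^c{}_c. \tag{7}$$

**Proposition 3.** *If $g$ is flat and (2) holds with $\kappa\neq0$, then $F=0$. If $F\ne0$ is localized, the metrics of a smooth family of solutions of (1) on $M$ with $\theta^a|_{\lambda=0}=\vartheta^a$ cannot all be flat.*

**Proof.** The first claim follows from $\mathcal T_{00}=\frac12|\mathbf f|^2$.

For the second, flatness and (7) give $\mathcal T_{ab}=-\partial_{(a}v_{b)}$. Taking the trace and then the divergence gives $\Box v_b=0$, so $\Box\mathcal T_{00}=0$. Let $P^0=\int\mathcal T_{00}\,d^3x$ and $I(t)=\int r^2\mathcal T_{00}\,d^3x$. The wave equation gives $I''=6P^0$. Conservation and tracelessness give $I''=2\int\mathcal T_{ii}\,d^3x=2P^0$. Hence $P^0=0$, a contradiction. ∎

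## 3 The Weitzenböck Spacetime Generated by $F$

Equation (1) says that two closed 3-forms are equal, so it leaves four functions of the coframe free. We use this freedom to make an arbitrary source uniformly bounded on a slab of finite height, where the equation can be solved.

### 3.1 The Cauchy Problem

Let $u=(u^a)$ be four 1-forms in coordinates $y^\mu$. Let $g=g(y,u)$ be a metric that depends smoothly on the point and on the values of $u$, with $g(y,0)=\eta$. The main example is the metric of $\theta^a=dy^a+u^a$. Given closed 3-forms $J^a=\star_gj^a$, we want to solve

$$d\star_gdu^a=-J^a. \tag{8}$$

Choose functions $f^a$ and set $C^a=g^{\mu\nu}\partial_\mu u^a_\nu-f^a$. Consider

$$D^\mu(du^a)_{\mu\nu}+\partial_\nu C^a=j^a_\nu. \tag{9}$$

The terms $g^{\alpha\beta}\partial_\nu\partial_\alpha u^a_\beta$ cancel, and the Christoffel symbols contain only first derivatives of $u$. So (9) has principal part $g^{\alpha\beta}\partial_\alpha\partial_\beta u^a_\nu$ and is of the type treated in Appendix A. Since $dJ^a=0$, its divergence is $\Box_gC^a=0$.

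Let $\iota$ be the inclusion of an open part of the initial slice, and suppose that there

$$\iota^*\star_gdu^a=H^a,\qquad dH^a=-\iota^*J^a,\qquad C^a=0. \tag{10}$$

The first two conditions give the normal component of (8). Then (9) gives $g^{0\nu}\partial_\nu C^a=0$. Thus $C^a$ has zero Cauchy data, and (8) holds in the domain of dependence.

Given $H^a$ and the initial value of $u$, the first and third conditions in (10) are linear algebraic equations for $\partial_0u$. They are uniquely solvable when $u=0$, hence also when $u$ is small.

### 3.2 A Diffeomorphism That Bounds the Sources

Fix finitely many 2-forms $H$ on $M$, an integer $k$, and numbers $0<r_0<L$. Let $S=(-L,L)\times\mathbb R^3$, with coordinates $(s,\mathbf y)$. We construct a diffeomorphism $\mathtt h:S\to M$ such that:

- $\mathtt h$ is the identity on $\{|s|\le r_0,\ |\mathbf y|\le r_0\}$;
- $\mathtt h$ maps time slices to time slices;
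- the components of each $\mathtt h^*H$ have bounded derivatives up to order $k$.

The construction works because every term of a 2-form contains a spatial differential. A similar use of a scale factor to absorb derivatives appears in [11].

Choose an increasing diffeomorphism $\tau:(-L,L)\to\mathbb R$ that is the identity on $[-r_0,r_0]$. The components of $(\tau\times\mathrm{id})^*H$ and their derivatives up to order $k$ are bounded by a product $m_1(s)m_2(r)$ of continuous functions, with $m_2$ increasing.

Next choose a diffeomorphism $p$ of $[0,\infty)$ that is the identity on $[0,r_0]$ and satisfies

$$m_2(p(w))\,(1+p(w))^{k+2}\le C(1+w),\qquad |p^{(j)}(w)|\le C_j(1+w)^{-j}\quad(j\ge1).$$

For large $w$ one may take a mollified piecewise linear function of $\log w$, with slopes in $(0,1]$, that tends to infinity slowly enough.

Put $\Pi(\mathbf w)=p(w)\mathbf w/w$, where $w=|\mathbf w|$, and $\tilde H=(\tau\times\Pi)^*H$. We have $|\partial^\alpha\Pi|\le C(1+p)(1+w)^{-|\alpha|}$. The chain rule therefore gives, for $j+|\alpha|\le k$,

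$$|\partial_s^j\partial_{\mathbf w}^\alpha\tilde H_{si}|+(1+w)\,|\partial_s^j\partial_{\mathbf w}^\alpha\tilde H_{il}|\le Cm_1(s)(1+w)^{-|\alpha|}. \tag{11}$$

Now choose $\rho:(-L,L)\to(0,1]$, equal to $1$ on $[-r_0,r_0]$, such that $m_1\rho$ and the derivatives of $\rho$ up to order $k+1$ are bounded. A partition of unity summed with sufficiently small positive coefficients provides one. Set $\epsilon=\rho^{k+2}$ and $\ell=\epsilon'/\epsilon$, so that $|\ell^{(j)}|\le C\rho^{-j-1}$ for $j\le k$. Define

$$\mathtt h(s,\mathbf y)=\big(\tau(s),\Pi(\epsilon(s)\mathbf y)\big).$$

With $\mathbf w=\epsilon\mathbf y$,

$$(\mathtt h^*H)_{il}=\epsilon^2\tilde H_{il},\qquad(\mathtt h^*H)_{sl}=\epsilon\big(\tilde H_{sl}+\ell w^i\tilde H_{il}\big).$$

The coordinate derivatives act as $\epsilon\,\partial_{\mathbf w}$ and $\partial_s+\ell\,\mathbf w\cdot\partial_{\mathbf w}$. By (11), each costs at most a factor $C\rho^{-1}$. All derivatives up to order $k$ are thus bounded by $Cm_1\epsilon\rho^{-k-1}=Cm_1\rho$, which is bounded.

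### 3.3 The Global Solution

Let $K\subset M$ be compact, and choose $r_0$ so that $K$ lies in the diamond $|t|+r<r_0$. Apply Section 3.2 with $k=7$ to the forms $\star_\eta d\Gamma^a$ of Proposition 2. On $S$ put

$$\theta^a=dy^a+u^a,\qquad J^a=\lambda\mathtt h^*\star_\eta\mathcal T^a=-\lambda\,d\,\mathtt h^*\star_\eta d\Gamma^a,\qquad f^a=0.$$

At $s=0$ take $u^a=\lambda\chi\Gamma^a$, where $\chi$ has compact support and equals $1$ for $r\le r_0$. Determine $\partial_su$ from (10), with $H^a=\lambda\iota^*\mathtt h^*\star_\eta d\Gamma^a$.

The source and the data are $O(\lambda)$ in $C^6$, uniformly in space. For small $\lambda$, Appendix A gives a solution of (9) on all of $S$, smooth in $\lambda$ and uniformly $O(\lambda)$. By Section 3.1 it solves (8). Its pushforward by $\mathtt h$ is a coframe on $M$ that solves (1).

On $S$ the covector $ds$ is timelike, and causal curves satisfy $|d\mathbf y/ds|\le2$. So every time slice is a Cauchy surface.

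In the diamond, $\partial_\lambda u^a|_{\lambda=0}$ and $\Gamma^a$ solve the same wave equation with the same data, and hence coincide. There (7) applies with $v=0$. We have proved the following.

**Proposition 4.** *Let $F$ be any free field and $K\subset M$ any compact set. For $|\lambda|<\lambda_0$ there is a smooth family of coframes on $M$ such that:*

1. *the torsion satisfies $d\Theta^a=0$ and $d\star_g\Theta^a=-\lambda\star_\eta\mathcal T^a$ on all of $M$;*
2. *$g$ is globally hyperbolic, and every hyperplane $t=\mathrm{const}$ is a Cauchy surface;*
3. *on $K$, $\theta^a=\vartheta^a+\lambda\Gamma^a+O(\lambda^2)$ and $R_{ab}=\lambda\mathcal T_{ab}+O(\lambda^2)$.*

**Remark 5.** Items 1 and 2 use only that the sources are closed: take any primitives in Section 3.2, and take $u=0$ initially. Thus four 3-forms on $\mathbb R^4$ equal $d\star_g\Theta^a$ for some globally hyperbolic coframe *if and only if* they are closed. By item 3, the coframe with $\lambda=-\kappa$ also solves (2) on $K$ to first order.

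### 3.4 Localized Fields

The metric just constructed is incomplete, and need not resemble $\eta$ outside $K$. For localized $F\neq0$ we remove these defects, as far as null geodesics are concerned, by the conformal method of Christodoulou [12].

The total momentum $P^a=\int\mathcal T^{a0}d^3x$ is timelike. Otherwise $\frac12|\mathbf f|^2=\mathbf n\cdot(\mathbf E\times\mathbf B)$ everywhere at $t=0$ for some $\mathbf n$, which means $\mathbf f=\psi\mathbf m$. Then $\operatorname{div}\mathbf f=0$ is the Cauchy–Riemann equation for the compactly supported $\psi$ on the planes orthogonal to $\mathbf n$, and $F=0$.

Since (1) is Lorentz covariant, we may assume that $P^i=0$ and that the data are supported in $r<r_0$. Put $q=\lambda P^0/4\pi$.

*The exterior.* The static coframe

$$\theta^0=e^{q/r}dt,\qquad\theta^i=dx^i \tag{12}$$

has $\Theta^i=0$ and $\star_g\Theta^0=-q\,\omega$, where $\omega$ is the area form of the unit sphere. It therefore solves (8) with $J^a=0$. It also has $C^a=0$ with $f^a=0$.

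By the Poincaré lemma with compact supports, there are 2-forms $H^a$ on $t=0$, linear in $\lambda$, with $dH^a=-\lambda\iota^*\star_\eta\mathcal T^a$ and with $H^0=-q\,\omega$, $H^i=0$ for $r\ge r_0$. Take the initial value of $u$ from (12), cut off inside $r<r_0$, and impose (10).

For any fixed $L$ and small $\lambda$, Appendix A gives a solution of (1) on $|t|<L$. By finite propagation speed it equals (12) for $r>|t|+r_0+1$. We thus have a solution on

$$\mathcal D=\{|t|<L\}\cup\{r>|t|+r_0+1\}.$$

Put $t_0=4(r_0+3)$. The hyperboloid

$$\mathcal H:\quad t=-\tfrac14t_0+\sqrt{r^2+\tfrac9{16}t_0^2}$$

lies in $t>0$, and $t-r\to-r_0-3$ along it. Choose $L$ so large that $\mathcal D$ contains the closed region between $\mathcal H$ and its time reflection.

We next adapt the exterior to null infinity. Let $Q(r)$ vanish for $r\le L+r_0+2$ and satisfy $Q'=e^{-q/r}-1$ for large $r$, interpolating $Q'$ with a fixed cutoff. Let $\zeta$ be a smooth odd function equal to $1$ on $[\frac12,\infty)$. In (12) replace $dt$ by $dt'$, where $t'=t+\zeta(t/r)Q(r)$.

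This is a change of coordinates in a source-free region, so (1) still holds. Since $|Q|\le C|\lambda|\log r$ for large $r$, the forms $u^a=\theta^a-\vartheta^a$ remain uniformly $O(\lambda)$ on $\mathcal D$. For large $r$ and $\pm t\ge r/2$ we now have

$$u^0=(e^{q/r}-1)\,d(t\mp r),\qquad u^i=0. \tag{13}$$

*The future of $\mathcal H$.* Put $X=(t+t_0,\mathbf x)$, $y=-X/(X\cdot X)$ and $\Omega=y\cdot y$, and transport the orientation to $y$-space. With $c_0=2/(3t_0)$, the hyperboloid becomes the ball $\mathcal B=\{y^0=-c_0,\ |\mathbf y|<c_0\}$. Its future becomes the cone $-c_0<y^0<-|\mathbf y|$.

The forms $\Omega^2\vartheta^a=y^ad\Omega-\Omega\,dy^a$ are polynomial in $y$. Hence

$$\tilde g=\Omega^2g=\eta_{ab}\big[dy^ady^b+2(y^ad\Omega-\Omega\,dy^a)\,u^b+\Omega^2u^au^b\big] \tag{14}$$

is a smooth function of $(y,u)$, *including at* $\Omega=0$. The Hodge operator on 2-forms is conformally invariant, so (1) is (8) for the metric $\tilde g$.

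The source extends as well. The field $F$ vanishes near $\partial\mathcal B$, so its data on $\mathcal B$, extended by zero, generate a smooth free field on all of $y$-space. The vectors $\partial/\partial x^a$ become polynomial conformal Killing fields. Formula (3) then extends $\star_\eta\mathcal T^a$ to smooth closed 3-forms, which vanish near $\partial\mathcal B$.

Finally, $1/r=\Omega/|\mathbf y|$ and $t-r=(|\mathbf y|-y^0)^{-1}-t_0$ are analytic near $\partial\mathcal B$. So (13) extends across $\partial\mathcal B$, and by analyticity it still solves (8). We obtain a solution $u_*$ on a fixed neighbourhood of $\overline{\mathcal B}$, smooth in $\lambda$ and zero at $\lambda=0$.

Let $\chi$ be supported in that neighbourhood and equal to $1$ near $\overline{\mathcal B}$. Solve (9) for $\tilde g$ on $|y^0+c_0|<2c_0$, with the Cauchy data of $\chi u_*$ and with

$$f^a=\chi\,\tilde g^{\mu\nu}(y,u_*)\,\partial_\mu u^a_{*\nu}.$$

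Appendix A applies for small $\lambda$, once the polynomial coefficients of $u$ in (14) are cut off far from the cone. By uniqueness, the solution agrees with $u_*$ near $\overline{\mathcal B}$.

Conditions (10) hold on a fixed ball slightly larger than $\mathcal B$. For small $\lambda$, its domain of dependence contains the closed cone, so (1) holds in the future of $\mathcal H$. The derivatives $\partial y^\mu/\partial x^\nu$ are polynomials in $y$, so the Cartesian components of $u$ are uniformly $O(\lambda)$ there. The past is treated in the same way, with the lower sign in (13).

*Null geodesics.* Because $g$ is uniformly close to $\eta$, it is globally hyperbolic, and $t\to\infty$ along any future-inextendible null geodesic. There are two cases.

If the geodesic stays below $\mathcal H$, it eventually remains in the static region. There $e^{2q/r}dt'/d\varsigma$ is constant, where $\varsigma$ is the affine parameter. Since $t'\to\infty$, we get $\varsigma\to\infty$.

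If it crosses $\mathcal H$, it reaches $\Omega=0$ at a finite value $\tilde\varsigma_0$ of its $\tilde g$-affine parameter $\tilde\varsigma$. Then $\Omega\le C(\tilde\varsigma_0-\tilde\varsigma)$, and $\varsigma=\int\Omega^{-2}d\tilde\varsigma$ diverges. The past direction is identical. This proves the following.

**Proposition 6.** *Let $F$ be localized. For small $|\lambda|$, equation (1) has a solution on $M$ with*

$$\sup_M|\theta^a_\mu-\delta^a_\mu|\le C|\lambda|.$$

*Its metric is globally hyperbolic and null geodesically complete. Beyond a future and a past hyperboloid, it extends conformally and smoothly to null and timelike infinity.*

## 4 The Lorentzian Spacetime Generated by $F$

Solving the Einstein–Maxwell equations with data close to those of $F$ gives (2) only up to an error $O(\kappa^2)$. We remove the error exactly. The tools are a finite-dimensional correction of the data, a diffeomorphism obtained by Moser's homotopy method [13], and a Lorentz transformation.

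Let $K$ be a compact set of regular points. Choose a compact set $K'$ of regular points that contains $K$ in its interior.

### 4.1 Fixing the Critical Values

A diffeomorphism cannot change the critical values of $|z|$, so these must be matched first. Let $p_1,\dots,p_n$ be the points (R2) in $K'$.

Choose $\mathbf n$ so that $\mathbf f(p_i)\cdot\mathbf m\ne0$ for all $i$, and so that $t-\mathbf n\cdot\mathbf x$ takes distinct values at the $p_i$. This excludes only finitely many points and circles of the sphere. Interpolating $\psi$ in (4) gives free fields $G_j$ whose Riemann–Silberstein vectors satisfy

$$(2\,\mathbf f\cdot\mathbf g_j/z)(p_i)=\delta_{ij}.$$

For small $(\kappa,c)\in\mathbb R\times\mathbb R^n$, Appendix B provides a smooth family of globally hyperbolic Einstein–Maxwell solutions $(g_{\kappa,c},F_{\kappa,c})$ on $M$, with orthonormal coframes $e^a_{\kappa,c}$. Near $K'$,

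$$e^a_{0,c}=\vartheta^a,\qquad F_{0,c}=F+\textstyle\sum_jc_jG_j.$$

Let $\mathbf f_{\kappa,c}$ be the Riemann–Silberstein vector of $F_{\kappa,c}$ in the coframe $e^a_{\kappa,c}$, and let $z_{\kappa,c}$ be its square.

By nondegeneracy, $p_i$ continues to a critical point $p_i(\kappa,c)$ of $\log|z_{\kappa,c}|$, with critical value $\nu_i(\kappa,c)$. The motion of a critical point does not change its critical value to first order, so

$$\frac{\partial\nu_i}{\partial c_j}(0,0)=\operatorname{Re}(2\,\mathbf f\cdot\mathbf g_j/z)(p_i)=\delta_{ij}.$$

The implicit function theorem gives a smooth $c(\kappa)$, with $c(0)=0$, along which every $\nu_i$ is constant. From now on we set $c=c(\kappa)$ and omit it.

### 4.2 Matching the Invariant

We seek a vector field $X_\kappa$ and a real function $b_\kappa$, smooth in $(\kappa,x)$, such that on $K'$

$$\partial_\kappa z_\kappa+X_\kappa z_\kappa=2ib_\kappa z_\kappa. \tag{15}$$

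We first solve this near $(0,p)$, for each $p\in K'$.

At a point (R3), $dz_\kappa$ is onto nearby. Take $b_\kappa=0$ and obtain $X_\kappa$ from a smooth right inverse of $dz_\kappa$.

At the other points, divide (15) by $z_\kappa$. The imaginary part defines $b_\kappa$. With $l=\log|z_\kappa|$, the real part is

$$\partial_\kappa l+X_\kappa^\mu\partial_\mu l=0. \tag{16}$$

At a point (R1) this is solvable because $dl\ne0$.

At a point $p_i$ of type (R2), the functions $(\kappa,\partial_0l,\dots,\partial_3l)$ are local coordinates on $\mathbb R\times M$. On the curve where all $\partial_\mu l$ vanish, we have $\partial_\kappa l=d\nu_i/d\kappa=0$ by Section 4.1. Hadamard's lemma then expresses $\partial_\kappa l$ as a smooth combination of the $\partial_\mu l$, which is (16).

Equation (15) is affine in $(X_\kappa,b_\kappa)$. A finite partition of unity therefore gives a compactly supported pair that solves it on $K'$ for small $\kappa$.

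Let $\Phi_\kappa$ be the flow of $X_\kappa$, and put $\beta_\kappa=\int_0^\kappa b_{\kappa'}\circ\Phi_{\kappa'}\,d\kappa'$. For small $\kappa$ the flow keeps a fixed neighbourhood $U$ of $K$ inside $K'$. Integrating (15) gives

$$z_\kappa\circ\Phi_\kappa=e^{2i\beta_\kappa}z\quad\text{on }U. \tag{17}$$

### 4.3 Matching the Components

On $U$ put $\mathbf v=e^{-i\beta_\kappa}\,\mathbf f_\kappa\circ\Phi_\kappa$. This vector equals $\mathbf f$ at $\kappa=0$, so it has no zeros for small $\kappa$. By (17), $\mathbf v\cdot\mathbf v=z$ is independent of $\kappa$. Hence $\mathbf v\cdot\dot{\mathbf v}=0$, where the dot denotes $\partial_\kappa$.

The matrix

$$A=\frac{\dot{\mathbf v}\,\bar{\mathbf v}^{T}-\bar{\mathbf v}\,\dot{\mathbf v}^{T}}{|\mathbf v|^2}$$

is antisymmetric and satisfies $A\mathbf v=\dot{\mathbf v}$. It is smooth at the null points too, because the denominator is the Hermitian norm.

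Multiply $A$ by a cutoff supported in $U$ and equal to $1$ near $K$. Solve $\dot O=AO$ with $O|_{\kappa=0}=1$. Then $O$ is a smooth $SO(3,\mathbb C)$-valued function on $M$, and $\mathbf v=O\mathbf f$ near $K$.

Let $\Lambda$ be the Lorentz transformation of coframes that acts on Riemann–Silberstein vectors as $O^{-1}$. Define

$$\theta^a=\Lambda^a{}_b\,\Phi_\kappa^*e^b_\kappa,\qquad g=\Phi_\kappa^*g_\kappa,\qquad\hat F=\Phi_\kappa^*F_\kappa.$$

The pair $(g,\hat F)$ solves the Einstein–Maxwell equations, and $\theta^a$ is $g$-orthonormal. On $K$, the Riemann–Silberstein vector of $\hat F$ in this coframe is $e^{i\beta_\kappa}\mathbf f$. Its energy-momentum components are therefore exactly $\mathcal T_{ab}$, and Einstein's equation is (2).

Write $F^{(\beta)}$ for the duality rotation of $F$ by $\beta$. We have proved the following.

**Proposition 7.** *Let $K$ be a compact set of regular points of a free field $F$. For a generic $F$, in the sense of Proposition 1, this allows every compact subset of $M$. For $|\kappa|<\kappa_0$ there is a smooth family of coframes $\theta^a$, 2-forms $\hat F$ and functions $\beta$ on $M$ such that:*

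1. *$(M,g,\hat F)$ is a globally hyperbolic solution of the Einstein–Maxwell equations with coupling $\kappa$;*
2. *on $K$, exactly,*
$$\hat F=\tfrac12F^{(\beta)}_{ab}\,\theta^a\wedge\theta^b,\qquad\mathcal R^a=-\kappa\,\mathcal T^a{}_b\,\theta^b;$$
3. *on $K$, $\theta^a=\vartheta^a+O(\kappa)$ and $\beta=O(\kappa)$, with all derivatives.*

### 4.4 Keeping the 2-Form Unchanged

One may instead keep $F$ itself. Now let $F$ be any free field, and let $K$ and $K'$ be compact sets as above on which $F\wedge F\ne0$, with no regularity assumed.

Take the family $(g_\kappa,F_\kappa=dA_\kappa)$ of Appendix B with $n=0$. For small $\kappa$, $F_\kappa$ is nondegenerate near $K'$. So $i_{X_\kappa}F_\kappa=-\partial_\kappa A_\kappa$ defines a vector field there, which we cut off outside $K'$. Near $K$ its flow satisfies

$$\partial_\kappa(\Phi_\kappa^*F_\kappa)=\Phi_\kappa^*\,d\big(\partial_\kappa A_\kappa+i_{X_\kappa}F_\kappa\big)=0.$$

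This is Moser's symplectic argument [13], which has also been used to trade electromagnetic fluctuations for diffeomorphisms in emergent gravity [14]. Taking $g=\Phi_\kappa^*g_\kappa$ gives the following.

**Proposition 8.** *Let $F$ be a free field with $\mathbf E\cdot\mathbf B\neq0$ on a compact set $K$. For small $\kappa$ there is a metric $g=\eta+O(\kappa)$ near $K$ such that $(g,F)$ solves the Einstein–Maxwell equations there.*

Unlike the transformations of [6], this one need not preserve $\star F$.

**Remark 9.** Regularity is not necessary for (2). Let $F=d(\psi\xi)$, with $\xi=dt-dx^3$ and $\psi(t-x^3,x^1,x^2)$ harmonic in $(x^1,x^2)$. Then $z\equiv0$ and $\mathcal T_{ab}=|\nabla_\perp\psi|^2\xi_a\xi_b$. The coframe $\theta^a=\vartheta^a-\frac\lambda2\psi^2\xi^a\xi$ defines a classical pp-wave [15]. It solves both (1) and (2) on $M$, with $\kappa=-\lambda$.

## 5 Conclusions

The existence of an effective Weitzenböck spacetime, proposed in [1], holds for every smooth free field on all of $M$, once the metric is allowed to be curved. The only condition on the sources is that they be closed. For localized fields the geometry can be taken to be a uniformly small, null complete deformation of Minkowski spacetime.

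The Lorentzian assertion of [1] fails as stated for every $F\ne0$. Its corrected form (2) holds exactly for generic fields on arbitrary compact regions, including their vortex surfaces, and the metric solves the full Einstein–Maxwell system.

We have not shown that (2) can be solved near every non-regular point, or on all of $M$ at once for a generic field. Nor have we shown that a single coframe solves (1) and (2) together, except to first order (Remark 5) and for plane-fronted waves (Remark 9).

## A Quasilinear Wave Equations on a Slab

On $S=(-L,L)\times\mathbb R^3$ consider

$$a^{\mu\nu}(y,u)\,\partial_\mu\partial_\nu u=N(y,u,\partial u,f).$$

Here $u$ and the given function $f$ are vector valued. For small $(u,\partial u,f)$, the scalars $a^{\mu\nu}$ and the function $N$ are smooth, with bounded derivatives of each order. We assume $a^{\mu\nu}(y,0)=\eta^{\mu\nu}$ and $N(y,0,0,0)=0$. We use the following standard fact.

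*There are $\delta_0,C>0$ such that, if $f$ and the Cauchy data are smooth with $C^6$ norms at most $\delta\le\delta_0$, then there is a unique smooth solution on $S$ with $\|u\|_{C^2}\le C\delta$. It obeys finite propagation speed, and it depends smoothly on any finite set of parameters on which $f$ and the data depend smoothly.*

For $f$ and data supported in a fixed spatial ball, write the equation as a symmetric hyperbolic system for $(u,\partial u)$. Local existence, persistence of regularity and continuation under a $C^1$ bound are in [16, Ch. 16]. While it is small, the $H^4$ energy norm $\mathcal E$ satisfies $|\mathcal E'|\le C(\mathcal E+\delta)$. Gronwall's inequality gives existence on $S$ and the stated bound. Difference quotients in a parameter satisfy linear symmetric hyperbolic systems, and their energy estimates give smooth dependence.

In general, cut off $f$ and the data outside $|\mathbf y-\mathbf y_0|\le3L$. The constants do not depend on $\mathbf y_0$, and the propagation speed is at most $2$. The solutions on the regions $|\mathbf y-\mathbf y_0|<3L-2|y^0|$ therefore agree on overlaps, and these regions cover $S$.

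## B A Family of Einstein–Maxwell Solutions

Let $F_c=F+\sum_jc_jG_j$, and choose $r_0$ so that $K'$ lies in the diamond $|t|+r<r_0$. At $t=0$, write the electric and magnetic fields of $F_c$ as curls of potentials that are affine in $c$. Cut off the potentials outside $r\le r_0$. This gives compactly supported, divergence-free fields $\mathbf E_c$ and $\mathbf B_c$.

We use the Lichnerowicz–York method [17, Ch. VII]. Take the spatial metric $\gamma_{ij}=\phi^4\delta_{ij}$, the second fundamental form $-\frac12\partial_t\gamma_{ij}=\kappa\phi^{-2}\sigma_{ij}$ with $\sigma$ trace-free, and the fields $\phi^{-6}\mathbf E_c$ and $\phi^{-6}\mathbf B_c$. The Gauss constraints hold automatically. The Einstein constraints become

$$\partial_j\sigma_{ij}=(\mathbf E_c\times\mathbf B_c)_i,\qquad-8\Delta\phi=\kappa^2|\sigma|^2\phi^{-7}+\kappa\big(|\mathbf E_c|^2+|\mathbf B_c|^2\big)\phi^{-3}.$$

Solve the first with $\sigma$ of the form (6), by convolution with the fundamental solution of $\Delta+\frac13\nabla\operatorname{div}$, which is homogeneous of degree $-1$. Then $\sigma$ is polynomial in $c$, and it and its derivatives are $O(r^{-2})$.

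The coefficients in the second equation, and their derivatives, are thus $O(r^{-4})$. Convolution with $1/r$ turns it into a smooth fixed-point equation in the space of functions with bounded derivatives up to order $8$. The implicit function theorem gives $\phi=1+O(\kappa)$. Elliptic regularity makes $\phi$ smooth in $(\mathbf x,\kappa,c)$.

In wave coordinates and Lorenz gauge, the Einstein–Maxwell equations for $(g-\eta,A)$ have the form of Appendix A, with the coupling in the role of $f$. A solution whose data satisfy the constraints and the gauge conditions solves the full equations [17, Ch. VI]. Take unit lapse, zero shift and $A_0=0$ initially, and determine their time derivatives from the gauge conditions.

Use $\varepsilon A$ as the unknown, with coupling $\kappa/\varepsilon^2$. Fixing first $\varepsilon$ and then $\kappa$ small makes all the data small. We obtain a smooth family on the slab $|t|<r_0+1$, with $g$ uniformly close to $\eta$ and hence globally hyperbolic. At $\kappa=0$ the metric is $\eta$, and the field equals $F_c$ in the diamond.

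The Gram–Schmidt process applied to $\vartheta^a$ gives the coframes $e^a_{\kappa,c}$. Finally, a reparametrization of $t$ that is the identity for $|t|\le r_0$ identifies the slab with $M$.
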